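# Twins and two-vertex gluings: a short extremal proof of unbounded chromatic number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Bourneuf, Duron, Geniet, Thomassé and Trotignon found a hereditary class of triangle-free graphs of unbounded chromatic number in which every graph with at least three vertices has non-adjacent twins or an edgeless cutset of size at most two. We prove their theorem with one extremal choice and one round of gluing, without constructing a sequence of graphs. One further lemma recovers their additional result that the $k$-th twincut graph is $k$-chromatic and edge-critical.

## 1. The theorem and its previous proof

Graphs are finite and simple, and colourings are proper. *Twins* are two non-adjacent vertices with the same neighbourhood. A *cutset* is a set of vertices, possibly empty, whose deletion leaves a disconnected graph.

Call a graph *tame* if each of its induced subgraphs with at least three vertices has twins or an edgeless cutset of size at most two. The tame graphs form a hereditary class by definition. They are triangle-free, because a triangle has neither twins nor a cutset.

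Let $\mathcal C$ be the smallest class that contains the graphs with at most two vertices and is closed under the following operations.

* **Twinning:** add a twin of a vertex.
* **Gluing:** take the union of two graphs whose set of common vertices has size at most two and is edgeless in both.

**Theorem 1** (Bonnet et al. [1]). *Every graph in $\mathcal C$ is tame, and $\mathcal C$ has unbounded chromatic number.*

The tame graphs are therefore a class as described in the abstract. Since twinning is a special case of substitution, the theorem also shows that the closure of a $\chi$-bounded class under substitution and gluing along boundedly many vertices need not be $\chi$-bounded. This answers a question of Chudnovsky, Penev, Scott and Trotignon [2], repeated in [6].

**The previous proof.** The only earlier proof I know is that of [1]. It introduces structured trees, in which the children of each node carry a graph, and their realizations, which have an extra vertex for each branch. It uses these to define the *twincut graphs* $G_1,G_2,\dots$, each built from its predecessors. It proves $\chi(G_k)=k$ by induction on $k$, with an inner induction that finds a branch whose colours are all distinct, in the manner of Zykov [7]. A further induction over subtrees proves $G_k\in\mathcal C$. The paper also shows that each $G_k$ is edge-critical.

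**What is new.** The contribution is a simpler proof of these results. We suppose that $q$ colours suffice for $\mathcal C$, and choose a graph and a vertex whose neighbourhood is forced to use as many colours as possible. One round of gluing forces one more. This removes the structured trees, the sequence $G_k$ and all three inductions above. Section 2 is the entire proof of Theorem 1. Section 3, which Theorem 1 does not need, proves the additional statements about $G_k$. No outside result is used.

**Credit for the ingredients.** The operation $G*H$ below is the rooted product of Godsil and McKay [4] with one added vertex. It occurs in the proof of [1, Lemma 2.5], where it serves only to verify membership in $\mathcal C$. The point here is that a single application of it also settles the colouring problem. The case $t=1$ of Lemma 2 is the last step of Tutte's classical argument [3]. See [5] for a recent account of the constructions of Zykov and Tutte.

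## 2. Proof of Theorem 1

A *rooted graph* is a graph with a distinguished vertex, its root. Given a graph $G$ and a graph $H$ with root $s$, define $G*H$ as follows.

> Start with $G$ and a new isolated vertex $r$, which is the root of $G*H$. For each vertex $u$ of $G$, add a new copy $H_u$ of $H-s$, and join both $u$ and $r$ to every vertex of the copy $N_u$ of $N_H(s)$.

For example, $K_2*K_2$ is the 5-cycle. The *piece* induced by $V(H_u)\cup\{u,r\}$ is $H$ with its root twinned, and it is glued on along the non-adjacent pair $\{u,r\}$. Adding the isolated vertex $r$ is a gluing along the empty set. Hence

$$G,H\in\mathcal C\quad\Longrightarrow\quad G*H\in\mathcal C. \tag{1}$$

Fix a number $q$ of colours. Say that $H$ *forces* $t$ if every $q$-colouring of $H-s$ uses at least $t$ colours on $N_H(s)$. Thus $K_2$ forces $1$, and a rooted graph forces $q$ exactly when it is not $q$-colourable.

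**Lemma 2.** *Let $1\le t<q$. If $H$ forces $t$ and $\chi(G)>q-t$, then $G*H$ forces $t+1$.*

*Proof.* Suppose that a $q$-colouring of $(G*H)-r$ colours $N(r)=\bigcup_u N_u$ from a set $A$ of $t$ colours. Since $H$ forces $t$, each $N_u$ uses all of $A$, so the colour of $u$ is not in $A$. Then $G$ is coloured with the other $q-t$ colours, a contradiction. ∎

*Proof of Theorem 1.* Suppose that $\mathcal C$ has a largest chromatic number $q$, attained by $G$. Let $t$ be the largest number forced by a rooted member $H$ of $\mathcal C$. Then $1\le t<q$, because $K_2$ forces $1$ and every member is $q$-colourable. By (1) and Lemma 2, $G*H$ belongs to $\mathcal C$ and forces $t+1$, a contradiction.

It remains to check tameness. Graphs with at most two vertices are tame, and both operations preserve this property:

* After twinning, an induced subgraph either contains both twins or is isomorphic to an induced subgraph of the old graph.
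* After gluing along a set $S$, an induced subgraph $F$ either is an induced subgraph of one of the two old graphs or has the edgeless cutset $S\cap V(F)$. ∎

## 3. The twincut graphs and their criticality

A graph is *$k$-critical* if it has chromatic number $k$ and all its proper subgraphs are $(k-1)$-colourable. Define

$$G_1=K_1,\qquad G_2=K_2,\qquad G_{q+1}=G_2*\bigl(G_3*(\cdots*(G_q*K_2)\cdots)\bigr)\quad(q\ge2). \tag{2}$$

These are exactly the twincut graphs of [1], as the remark at the end of this section verifies.

**Theorem 3** (Bonnet et al. [1]). *For every $k\ge1$, the graph $G_k$ belongs to $\mathcal C$ and is $k$-critical.*

In particular, the induced subgraphs of the $G_k$ also form a class as described in the abstract.

Fix the colours $1,\dots,q$. Call a connected rooted graph $H$ *$t$-tight* if $H$ forces $t$ but $H-e$ does not, for every edge $e$. For example, $K_2$ is $1$-tight.

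**Lemma 4.** *Let $1\le t<q$. If $H$ is $t$-tight and $G$ is $(q-t+1)$-critical, then $G*H$ is $(t+1)$-tight.*

*Proof.* The root $s$ of $H$ has a neighbour, since $t\ge1$. So every piece is connected, and hence so is $G*H$. It forces $t+1$ by Lemma 2. Given an edge $e$, we must colour $(G*H)-e-r$ so that the neighbours of $r$ in $(G*H)-e$ use only the colours $1,\dots,t$.

Deleting one edge at $s$ and using tightness gives a colouring of $H-s$ with at most $(t-1)+1=t$ colours on $N_H(s)$. Rename the colours so that these lie in $\{1,\dots,t\}$, and call this the *standard* colouring. On a copy $H_v$, it is compatible with any colour greater than $t$ at $v$.

If $e$ is an edge of $G$, colour $G-e$ with $t+1,\dots,q$ and give every $H_v$ the standard colouring.

Otherwise $e$ lies in the piece of some vertex $u$ and corresponds to an edge $f$ of $H$. Colour $G-u$ with $t+1,\dots,q$, give $u$ the colour $t$, and give every $H_v$ with $v\ne u$ the standard colouring. On $H_u$, use a colouring of $H-f-s$ in which the neighbours of $s$ in $H-f$ have colours less than $t$. This exists by tightness.

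If $f$ is not incident with $s$, we are done. Otherwise $e$ is $ux$ or $rx$ for some $x\in N_u$. The colour of $x$ is at least $t$, because $H$ forces $t$. Permute the colours $t,\dots,q$ inside $H_u$ so that $x$ has colour $t$ if $e=ux$, and colour $t+1$ if $e=rx$. In both cases the colouring is as required. ∎

*Proof of Theorem 3.* Membership follows from (1) and (2). Criticality is clear for $k\le2$. Let $q\ge2$, and suppose that $G_k$ is $k$-critical for all $k\le q$.

Work with $q$ colours. Starting from the $1$-tight graph $K_2$, apply Lemma 4 with $G=G_q,G_{q-1},\dots,G_2$ in turn. This shows that $G_{q+1}$ is $q$-tight. That is, it is connected and not $q$-colourable, but deleting any edge makes it $q$-colourable. Hence it is $(q+1)$-critical. ∎

**Remark (agreement with the original definition).** In [1], the graph $G_{q+1}$ is built on the nodes of a rooted tree with $q$ levels. The children of each node at level $i<q$ induce a copy of $G_{i+1}$. For each root-to-leaf branch, an extra vertex is joined to all the nodes of that branch. The edges of the tree are not edges of the graph.

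For a node $v$, let $R_v$ be the subgraph induced by $v$, its descendants and the extra vertices of the branches through $v$, with root $v$. If $v$ is a leaf, then $R_v=K_2$. If $v$ is at level $i<q$, its neighbourhood in $R_v$ is the union, over its children $u$, of the neighbourhoods of $u$ in $R_u$. These $R_u$ are disjoint copies of one rooted graph $R$, so $R_v=G_{i+1}*R$. At the root of the tree this gives (2).
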